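# A Singular Value Criterion for the Breakup of Invariant Tori in Volume-Preserving Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we prove that the breakup of a codimension-one, Diophantine torus of an analytic, volume-preserving map is controlled by the first derivative of its conjugacy to rigid rotation. If the singular values of this derivative lie in $[1/L,L]$ and the map shears at a rate of at least $1/L$, then the conjugacy is analytic on a strip of width $\exp(-\exp L^C)$. No bound on a higher derivative, or on the modulus of continuity of the first, is needed. Under nondegeneracy conditions this justifies the singular value method proposed on numerical grounds by Fox and Meiss, and bounds the rate of divergence from below. We also show that every Hölder norm of the derivative diverges at least as a power of the distance to the critical parameter. The results hold for any number of angles and every Diophantine rotation vector.

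## 1 Introduction

We consider analytic, exact volume-preserving families $f_{\delta,\varepsilon}$ on $\mathbb T^d\times\mathbb R$, such as

$$
\begin{aligned}
x'&=x+\Omega(z;\delta)-\varepsilon g_1(x,z,\varepsilon),\\
z'&=z-\varepsilon g_2(x,z,\varepsilon),
\end{aligned}\tag{1}
$$

where $\delta\in\mathbb R^{d-1}$ is adjusted to hold a rotation vector fixed. A rotational torus with rotation vector $\omega$ is the image $\mathcal T$ of a solution of

$$
f(k(\theta))=k(\theta+\omega),\qquad k(\theta+m)=k(\theta)+(m,0),\quad m\in\mathbb Z^d. \tag{2}
$$

Throughout, $\omega$ is Diophantine: $|m\cdot\omega-q|\ge c|m|^{-\tau}$ for all $m\in\mathbb Z^d\setminus\{0\}$ and $q\in\mathbb Z$.

KAM theory provides such tori for small $\varepsilon$ [CS90, Xia92]. The parameter $\varepsilon_{cr}$ at which one is destroyed has been estimated from periodic orbits [FM13] and from weighted Birkhoff averages [MS21]. Fox and Meiss [FM16] computed $k$ itself, using a quasi-Newton scheme of Blass and de la Llave. They monitored the square $\mathcal S(\theta)$ of the largest singular value of $Dk(\theta)$, and located $\varepsilon_{cr}$ by fitting

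$$
\|\mathcal S\|_\infty\propto(\varepsilon_{cr}-\varepsilon)^{-\beta}. \tag{3}
$$

This presupposes that a torus cannot lose its higher derivatives while the first remains under control.

Existing theory leaves that possibility open. The closest result is the criterion of Calleja and de la Llave [CL10], who prove for symplectic maps that a Sobolev norm of $k$ diverges at a nondegenerate breakup. Like the regularity theorems of [SZ89, GL08], it requires a number of derivatives that grows with $\tau$. First-derivative control suffices for circle diffeomorphisms [Her79, Yoc84], but there the invariant manifold is analytic from the outset. For invariant Lagrangian graphs of Tonelli flows, Arnaud [Arn08] showed that a bi-Lipschitz conjugacy makes the graph $C^1$, which is far from the regularity that KAM theory needs.

In this paper we close the gap between one derivative and analyticity, with explicit estimates. The theorems are stated in §2. In §3 we show that bounded singular values force $k$ to be nearly affine over some range of scales. In §4 we use this to follow complex orbits for a time that is an arbitrarily large power of the inverse scale. The resulting approximation of $k$ is accurate enough to start a quasi-Newton iteration, which in §5 is shown to converge to $k$ itself. We bound the distance to $\varepsilon_{cr}$ in §6 and illustrate the hypotheses in §7.

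## 2 Singular Values and Shear

We work with lifts to $\mathbb R^{d+1}$, so that $f-\mathrm{id}$ is periodic in $x$, and we assume $\det Df\equiv1$. Write $\theta_j=\theta+j\omega$ and $h_+(\theta)=h(\theta+\omega)$. Averages over $\mathbb T^d$ are denoted by $\langle\cdot\rangle$, and angle and action components by the subscripts $x$ and $z$.

### 2.1 The Adapted Frame

Let $k$ be a $C^1$ solution of (2), and put $A^n_\theta=Df^n(k(\theta))$. Our hypotheses involve a single constant $L\ge2$.

- **(A1)** The map $f$ is holomorphic, with $|f-\mathrm{id}|\le L$, on the complex $2/L$-neighborhood of $\mathcal T$.
- **(A2)** The singular values of $Dk(\theta)$ lie in $[1/L,L]$ for all $\theta$.
- **(A3)** $\|A^n_\theta\|\ge n/L$ for all $\theta$ and all $n\ge1$.

Define the normal $\mathbf n$ by $\mathbf n^T\xi=\det(Dk,\xi)$, and set

$$
v=\frac{\mathbf n}{\mathbf n^T\mathbf n},\qquad M=(Dk\;\;v).
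$$

Then $\det M=1$ and $\mathbf n^T\mathbf n=\det(Dk^TDk)$. Since $|\mathbf n|$ is the product of the singular values, (A2) amounts to an upper bound on $\mathcal S$ together with a lower bound on $|\mathbf n|$. The latter is the nondegeneracy condition tested by the algorithm of [FM16].

Differentiating (2) and using $\det Df=1$ gives

$$
M_+^{-1}\,Df(k)\,M=S=\begin{pmatrix}I&s\\0&1\end{pmatrix}, \tag{4}
$$

where $s(\theta)\in\mathbb R^d$ is the *shear*. Condition (A3) says that its sums along orbits grow linearly.

For analytic $h$, let $\mathcal Rh$ be the zero-average solution of $w_+-w=h-\langle h\rangle$. When $k$ is analytic and $f=f_{\delta,\varepsilon}$, put $G=M_+^{-1}D_\delta f(k)$ and define the $d\times d$ matrix

$$
\mathcal N=\big(\langle s\rangle\;\;\;\langle G_x+s\,\mathcal RG_z\rangle\big).
$$

This measures the response of the rotation vector to the action and to $\delta$. For (1) at $\varepsilon=0$ it equals $D_{(z,\delta)}\Omega$. For continuation we will need:

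- **(A4)** $\|\mathcal N^{-1}\|\le L$, and (A1) holds, with joint holomorphy, for complex parameters within $2/L$ of $(\delta,\varepsilon)$.

### 2.2 The Criterion

The letter $C$ denotes constants that depend only on $d$, $c$ and $\tau$.

**Theorem 1.** *If a $C^1$ solution $k$ of (2) satisfies (A1)–(A3), then it extends holomorphically to*

$$
|\operatorname{Im}\theta|<\exp(-\exp L^C),
$$

*and $\|Dk\|\le4L$ on this strip.*

A *branch* is a curve of analytic solutions $(k_\varepsilon,\delta_\varepsilon)$, $0\le\varepsilon<\varepsilon_1$, that is continuous in $C^1\times\mathbb R^{d-1}$ and starts from a given torus. Let $\varepsilon_{cr}$ be the supremum of $\varepsilon_1$ over all branches.

**Theorem 2.** *Suppose that the torus with parameter $\varepsilon$ on a branch satisfies (A1), (A2) and (A4).*

*(a) If (A3) holds, then $\varepsilon_{cr}-\varepsilon\ge\exp(-\exp L^C)$.*

*(b) If instead $\|Dk(\theta)-Dk(\theta')\|\le L|\theta-\theta'|^\alpha$ for some $\alpha\in(0,1]$, then $\varepsilon_{cr}-\varepsilon\ge L^{-C/\alpha^2}$.*

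In particular, suppose that a branch runs up to $\varepsilon_{cr}<\infty$, that $|\mathbf n|$ stays bounded below, and that (A1) and (A4) hold with fixed constants. Then (A2) holds with $L$ a fixed multiple of $\|\mathcal S\|_\infty^{d}$. For $\varepsilon$ near $\varepsilon_{cr}$ we obtain

$$
\|Dk\|_{C^\alpha}\ge(\varepsilon_{cr}-\varepsilon)^{-\alpha^2/C}.
$$

If (A3) also holds with a fixed constant, then

$$
\|\mathcal S\|_\infty\ge\Big(\log\log\frac1{\varepsilon_{cr}-\varepsilon}\Big)^{1/C}.
$$

In the proofs, $X\lesssim Y$ and $X=O(Y)$ both mean $|X|\le L^CY$. A hypothesis $X\ll Y$ means $X\le L^{-C}Y$ for a sufficiently large $C$. Since $L\ge2$, these conventions absorb numerical factors.

We will use the standard fact that there is a $\nu=\nu(d,\tau)\in(0,1)$ such that

$$
\Big|\frac1n\sum_{j<n}h(\theta_j)-\langle h\rangle\Big|\le Cn^{-\nu}\operatorname{Lip}h, \tag{5}
$$

and such that every orbit segment of length $n$ is $Cn^{-\nu}$-dense in $\mathbb T^d$. Indeed, replacing $h$ by its Fejér mean of degree $J$ bounds the left side by $C(J^{-1/2}+J^{d+\tau}/n)\operatorname{Lip}h$. Density follows, after decreasing $\nu$, by taking $h$ to be a tent function.

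### 2.3 Tangent Planes

From here through §5 we assume (A1)–(A3). Let $V_\theta$ be the range of $Dk(\theta)$ and $\pi_\theta$ the orthogonal projection onto it. By (4),

$$
\|A^n_\theta\|\lesssim n,\qquad L^{-2}|\xi|\le|A^n_\theta\xi|\le L^2|\xi|\quad(\xi\in V_\theta). \tag{6}
$$

By (A3), the image of the unit normal has length at least $n/L-L^2$. Splitting a real or complex vector into its tangent and normal parts therefore gives

$$
n\,|\xi-\pi_\theta\xi|\lesssim|\xi|+|A^n_\theta\xi|. \tag{7}
$$

We have no modulus of continuity for $Dk$, but the shear supplies one for its range. This is a quantitative counterpart of the mechanism in [Arn08].

**Lemma 3.** *For $|\theta-\theta'|\le1$, $n\ge 1$ and $0\le j\le n$,*

$$
\|\pi_\theta-\pi_{\theta'}\|\lesssim|\theta-\theta'|^{1/3},\qquad
\|A^j_\theta\pi_\theta-A^j_{\theta'}\pi_{\theta'}\|\lesssim n^3|\theta-\theta'|^{1/3}. \tag{8}
$$

*Moreover, $\phi_\theta(t)=\pi_\theta\big(k(\theta+t)-k(\theta)\big)$ has a $C^1$, $2L$-Lipschitz right inverse $\psi_\theta$ on a ball in $V_\theta$ of radius $\gtrsim1$, and $\psi_\theta(\phi_\theta(t))=t$ for $|t|\ll1$. In particular,*

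$$
|t|/(2L)\le|k(\theta+t)-k(\theta)|\le L|t|,\qquad |t|\ll1. \tag{9}
$$

*Proof.* The derivative of the product $A^n_\theta$ with respect to $\theta$ has $n$ terms, each $O(n^2)$ by (6). Hence $\|A^n_\theta-A^n_{\theta'}\|\lesssim n^3|\theta-\theta'|$. For a unit vector $\xi\in V_{\theta'}$, (7) now gives

$$
|\xi-\pi_\theta\xi|\lesssim n^{-1}+n^2|\theta-\theta'|.
$$

Taking $n=\lceil|\theta-\theta'|^{-1/3}\rceil$ proves the first estimate in (8), and the second follows.

Thus $\|D\phi_\theta^{-1}\|\le2L$ on a ball of radius $r_0\gtrsim1$. Lifting rays from the origin defines $\psi_\theta$ on the ball of radius $r_0/(2L)$. Uniqueness of lifts gives $\psi_\theta(\phi_\theta(t))=t$ for $|t|<r_0/(2L^2)$. ∎

## 3 Flat Scales

We call $k$ *$\mu$-flat at scale $\ell$* if

$$
|k(\theta+t)-2k(\theta)+k(\theta-t)|\le\mu\ell\qquad\text{for all }\theta\text{ and all }|t|\le\ell.
$$

In this case let $k_\ell$ be the convolution of $k$ with an even mollifier of radius $\ell$. The second derivatives of the mollifier are even and have zero integral, so $|k-k_\ell|\le\mu\ell$ and $|D^2k_\ell|\le C\mu/\ell$. Consequently

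$$
k(\theta+t)-k(\theta)=Dk_\ell(\theta)\,t+O(\mu\ell),\qquad|t|\le\ell, \tag{10}
$$

where $\|Dk_\ell\|\le L$.

A general bi-Lipschitz map need not be nearly flat at any small scale, because the definition involves every point. For a conjugacy, recurrence rules out exceptional points.

**Proposition 4.** *For each $a\ge1$ there is an $\ell_*$ with*

$$
\exp(-\exp L^{C(a)})\le\ell_*\le L^{-a}
$$

*such that $k$ is $L^{-a}$-flat at every scale in $[\ell_*^2,\ell_*]$.*

The proof first constructs an almost invariant norm, by a finite-time argument in the spirit of the Gottschalk–Hedlund theorem [GH55]. It then shows that $k$ is almost an isometry, and concludes with the reflection idea of the Mazur–Ulam theorem, see [Väi03].

*Proof.* Fix $\eta\ll1$ and define the seminorms

$$
\|\xi\|_{\theta,n}=\max_{0\le j\le n}|A^j_\theta\pi_\theta\xi|.
$$

*Step 1: an almost invariant norm.* For an interval $I$ of integers, let

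$$
\begin{aligned}
Q_I(\theta)&=\{t\in\mathbb R^d:\ |Dk(\theta_j)t|\le1\text{ for all }j\in I\},\\
\Phi_I(\theta)&=\log\operatorname{vol}Q_I(\theta)+\min_{j\in I}\log|\mathbf n(\theta_j)|.
\end{aligned}
$$

Both terms of $\Phi_I$ are nonincreasing as $I$ grows, and $\Phi_{I+j}(\theta)=\Phi_I(\theta_j)$. By (A2), all values lie in a fixed interval of length $4d\log L$.

The number $\exp\Phi_{[0,n]}(\theta)$ is the least $d$-volume of the sets

$$
A^j_\theta\{\xi\in V_\theta:\|\xi\|_{\theta,n}\le1\},\qquad 0\le j\le n.
$$

It therefore depends only on the maps $A^j_\theta|_{V_\theta}$. If $V_\theta$ is identified with $V_{\theta'}$ by $\pi_{\theta'}$, then by (6) and (8) each length $|A^j\xi|$ changes by a factor $1+O(n^3|\theta-\theta'|^{1/3})$. Hence

$$
|\Phi_{[0,n]}(\theta)-\Phi_{[0,n]}(\theta')|\lesssim n^3|\theta-\theta'|^{1/3} \tag{11}
$$

whenever the right side is $\ll1$.

Put $q=\lceil25/\nu\rceil$, $n_0=\lceil1/\eta\rceil$, $n_{i+1}=n_i^q$, and $\Phi_i^*=\min_\theta\Phi_{[0,n_i]}(\theta)$. This last sequence is nonincreasing, so there is an $i\le8d\eta^{-1}\log L$ with $\Phi^*_{i+2}\ge\Phi^*_i-\eta$. Fix it, and set

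$$
n=n_{i+1},\qquad m=n_{i+2},\qquad\ell_*=n^{-12},\qquad\|\cdot\|_\theta=\|\cdot\|_{\theta,n}.
$$

For every $\theta$, some $\theta_j$ with $0\le j\le n/2$ is within $Cn^{-\nu}$ of a minimizer of $\Phi_{[0,n_i]}$. Monotonicity and (11) give

$$
\Phi_{[0,n]}(\theta)\le\Phi_i^*+O(n_i^3n^{-\nu/3})\le\Phi^*_i+\eta.
$$

Thus $\Phi_I\le\Phi_{[0,m]}+2\eta$ for every $I=[j,j+n]\subset[0,m]$. Since the second term of $\Phi$ is also monotone,

$$
\operatorname{vol}Q_I\le e^{2\eta}\operatorname{vol}Q_{[0,m]}.
$$

Suppose that $t\in Q_I$ has length $1+y>1$ in the norm whose unit ball is $Q_{[0,m]}$. With $\lambda=y/(2+y)$, the set $(1-\lambda)t+\lambda Q_{[0,m]}$ lies in $Q_I$ and misses the interior of $Q_{[0,m]}$. Hence $1+\lambda^d\le e^{2\eta}$, so $y\le Ch$, where $h=\eta^{1/d}$. Since $Q_{[j,j+n]}(\theta)$ is the unit ball of $t\mapsto\|Dk(\theta_j)t\|_{\theta_j}$, we have shown that

$$
\|Dk(\theta_j)t\|_{\theta_j}=\|Dk(\theta)t\|_\theta+O(h|t|),\qquad0\le j\le m/2. \tag{12}
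$$

In addition, (8) gives

$$
\|\xi\|_{\theta'}=\|\xi\|_\theta+O(\eta|\xi|)\qquad\text{when }|\theta-\theta'|\lesssim\ell_*. \tag{13}
$$

*Step 2: lengths of chords.* Let $\ell\in[\ell_*^2,\ell_*]$, $|t|\lesssim\ell$, and

$$
\Delta(\theta,t)=\|k(\theta+t)-k(\theta)\|_\theta.
$$

The path $c(\lambda)=\psi_\theta(\lambda\phi_\theta(t))$, $0\le\lambda\le1$, joins $0$ to $t$. It satisfies $|c'|\lesssim|t|$ and $\|Dk(\theta+c)c'\|_\theta=\Delta(\theta,t)$. Applying (12) at the points $\theta+c(\lambda)$, and (13) at both ends, we find

$$
\Delta(\theta_j,t)\le\int_0^1\|Dk(\theta_j+c)c'\|_{\theta_j}\,d\lambda\le\Delta(\theta,t)+O(h\ell).
$$

The path built from $\psi_{\theta_j}$ gives the reverse inequality.

The points $\theta_j$, $0\le j\le m/2$, are $Cm^{-\nu}$-dense, and $m^{-\nu}\le n^{-25}\le\eta\ell$. Since $k$ is Lipschitz, (13) now shows that $\Delta(\theta,t)=\Delta(0,t)+O(h\ell)$ for all $\theta$. Using (13) once more,

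$$
\|\phi_\theta(t)-\phi_\theta(t')\|_\theta=\Delta(0,t-t')+O(h\ell),\qquad|t|,|t'|\lesssim\ell. \tag{14}
$$

*Step 3: midpoints.* Fix $\theta$ and drop it from the notation. For $|t|\le\ell$, put $p_\pm=\phi(\pm t)$ and $t_0=\psi\big(\tfrac12(p_++p_-)\big)$, so that $|t_0|\lesssim\ell$. By (14),

$$
\|\phi(-t_0)-p_\pm\|=\|p_\mp-\phi(t_0)\|+O(h\ell)=\tfrac12\|p_+-p_-\|+O(h\ell).
$$

For $\xi,\xi'\in V_\theta$, the parallelogram law at an index $j$ attaining $\|\xi+\xi'\|$ gives

$$
\|\xi+\xi'\|^2+L^{-4}|\xi-\xi'|^2\le2\|\xi\|^2+2\|\xi'\|^2.
$$

Take $\xi=p_+-\phi(-t_0)$ and $\xi'=\phi(-t_0)-p_-$. Their difference is $2(\phi(t_0)-\phi(-t_0))$, which is therefore $O(h^{1/2}\ell)$. By Lemma 3, $t_0=O(h^{1/2}\ell)$, and so

$$
p_++p_-=2\phi(t_0)=O(h^{1/2}\ell).
$$

This is the tangent part of the second difference of $k$. The normal part is $O(\ell^{4/3})$ by (8). Hence $k$ is $O(\eta^{1/(2d)})$-flat at scale $\ell$.

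Finally choose $\eta=L^{-C'}$ with $C'$ large in terms of $a$. Then $\ell_*\le\eta\le L^{-a}$, and $\log(1/\ell_*)=12q^{i+1}\log n_0\le\exp L^{C(a)}$. ∎

## 4 Complex Charts for Long Orbits

Because of the shear, points that follow an orbit on $\mathcal T$ for $n$ steps should form a curved slab whose thickness is about $1/n$ times its width. We will show that at a flat scale the time can be multiplied by a large factor $N$, at a cost in width that does not depend on $N$. The rescaling is that of renormalization near an integrable map [Mac93], but no return times are used.

### 4.1 Charts and Coordinates

Let $\mathbb B(\ell)$ be the open ball of radius $\ell$ about $0$ in $\mathbb C^{d+1}$. An *$(n,\ell)$-chart at $\theta$ with bound $B$* is a holomorphic map $P:\mathbb B(\ell)\to\mathbb C^{d+1}$ such that $B\ell\le1/L$ and

$$
\det DP\equiv\frac1n,\qquad|f^j(P(\xi))-k(\theta_j)|\le B|\xi|,\quad0\le j\le2n. \tag{15}
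$$

We write $\xi=(u,w)\in\mathbb C^d\times\mathbb C$.

Let $M_n=(Dk\;\;v/n)$. By (4) we can fix $B_0=L^C$ so that $\|A^j_\theta M_n(\theta)\|\le B_0/2$ for all $n$ and all $j\le2n$. A chart is *standard* if $DP(0)=M_n(\theta)$ and $B=B_0$. For example, $k(\theta)+M(\theta)\xi$ is a standard $(1,\ell)$-chart when $\ell\ll1$.

We repeatedly use the following form of the inverse function theorem. Suppose $H$ is holomorphic on $\mathbb B(\ell)$, with $H(0)=0$, $|H|\lesssim\ell$ and $\|DH(0)^{-1}\|\lesssim1$. Then, by Cauchy's estimate, $H$ is bi-Lipschitz with constant $O(1)$ on a ball of radius $\gtrsim\ell$, and the image of this ball contains a ball of radius $\gtrsim\ell$ about $0$. All implied constants in this section are independent of $n$.

**Lemma 5.** *An $(n,\ell)$-chart with bound $B\lesssim1$ yields a standard $(n,\ell')$-chart with $\ell'\gtrsim\ell$.*

*Proof.* By (15), $\|A^j_\theta DP(0)\|\le B$. By (7), the normal parts of the columns of $DP(0)$ are $O(1/n)$. Thus $X=M_n^{-1}DP(0)$ is $O(1)$, and so is $X^{-1}$ because $\det X=1$. Now

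$$
f^j(P(X^{-1}\xi))-k(\theta_j)=A^j_\theta M_n\xi+O(|\xi|^2/\ell),
$$

so $P\circ X^{-1}$ is standard on a ball of radius $\gtrsim\ell$. ∎

To recognize the points of a chart, we label an orbit by its positions at times $0$ and $n$. By (7), the linear map $\xi\mapsto(M_n\xi,A^n_\theta M_n\xi)$ has a left inverse $\Lambda_\theta=O(1)$. On the open set

$$
U_\theta=\{p:|f^j(p)-k(\theta_j)|<1/L,\ 0\le j\le n\}
$$

define

$$
\chi_\theta(p)=\Lambda_\theta\big(p-k(\theta),\,f^n(p)-k(\theta_n)\big).
$$

If $P$ is a standard $(n,\ell)$-chart, then $\chi_\theta\circ P$ is $O(\ell)$ and is tangent to the identity at $0$. Thus $\tilde P_\theta=P\circ(\chi_\theta\circ P)^{-1}$ is defined on a ball $\mathbb B(\ell_1)$ with $\ell_1\gtrsim\ell$. It satisfies $\chi_\theta\circ\tilde P_\theta=\mathrm{id}$, as well as the inequality in (15) with $B\lesssim1$.

**Lemma 6.** *If $Z\subset U_\theta$ is connected, contains $k(\theta)$, and satisfies $\chi_\theta(Z)\subset\mathbb B(\ell_1)$, then $\tilde P_\theta\circ\chi_\theta=\mathrm{id}$ on $Z$.*

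*Proof.* The subset of $Z$ where equality holds is closed and contains $k(\theta)$. At any point $p_0$ of this subset, $D\chi_\theta$ is invertible, so $\chi_\theta$ is injective near $p_0$. For nearby $p\in Z$, the points $p$ and $\tilde P_\theta(\chi_\theta(p))$ are both close to $p_0$ and have the same image under $\chi_\theta$. Hence the subset is also open. ∎

Since $f^j(k(\theta+t))=k(\theta_j+t)$ and $k$ is Lipschitz, the lemma applies to a piece of the torus:

$$
k(\theta+t)=\tilde P_\theta(\xi_\theta(t)),\qquad\xi_\theta(t):=\chi_\theta(k(\theta+t))=O(|t|),\qquad|t|\ll\ell. \tag{16}
$$

### 4.2 Lengthening the Orbits

**Lemma 7.** *There is a $\kappa=L^{-C}$ with the following property. Suppose standard $(n,\ell)$-charts exist at every $\theta$, and $k$ is $\mu$-flat at scale $\ell$. If $N\ge1$ is an integer with $\mu\ll N^{-4}$, then standard $(Nn,\kappa\ell)$-charts exist at every $\theta$.*

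*Proof.* We first straighten the torus. Applying (10) at $\theta$ and $\theta_n$ gives

$$
\xi_\theta(t)=Yt+O(\mu\ell)
$$

for a matrix $Y=O(1)$. By (9) and (16), $|t|\lesssim|\xi_\theta(t)|$. Taking $|t|=L^{-C}\ell$ and using $\mu\ll1$, we see that the singular values of $Y$ are $\gtrsim1$. Add a column to obtain a matrix $\hat Y$ with $\det\hat Y=1$ and $\hat Y^{\pm1}=O(1)$.

To restore a constant Jacobian, let $g=n\det D(\tilde P_\theta\circ\hat Y)$. Then $g(0)=1$ and $g=O(1)$. Set

$$
W(u,w)=\Big(u,\int_0^wg(u,w')\,dw'\Big),\qquad
\hat P_\theta=\tilde P_\theta\circ\hat Y\circ W^{-1},\qquad
\hat\chi_\theta=W\circ\hat Y^{-1}\circ\chi_\theta.
$$

Since $\det DW=g$, the map $\hat P_\theta$ is a chart of radius $\gtrsim\ell$ with bound $O(1)$. Since $W(u,0)=(u,0)$,

$$
\hat\chi_\theta(k(\theta+t))=(t,0)+O(\mu\ell),\qquad|t|\ll\ell. \tag{17}
$$

Next consider the transition map $F_\theta=\hat\chi_{\theta_n}\circ f^n\circ\hat P_\theta$. Because (15) holds up to time $2n$, this map is defined on a ball of radius $\gtrsim\ell$, where $F_\theta(\xi)=O(|\xi|)$. Lemma 6, applied to the image of that ball under $f^n\circ\hat P_\theta$, gives

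$$
f^n\circ\hat P_\theta=\hat P_{\theta_n}\circ F_\theta,\qquad\text{and hence}\qquad\det DF_\theta\equiv1. \tag{18}
$$

By (16), $F_\theta$ sends $\hat\chi_\theta(k(\theta+t))$ to $\hat\chi_{\theta_n}(k(\theta_n+t))$. So (17) shows that $F_\theta(u,0)-(u,0)=O(\mu\ell)$ for real $|u|\ll\ell$. The same function is $O(\ell)$ for complex $u$. Apply the two-constants theorem in each of the $d$ variables in turn, on the disk where the real diameter has harmonic measure at least $2^{-1/d}$. This gives

$$
F_\theta(u,0)=(u,0)+O(\mu^{1/2}\ell)
$$

on a complex polydisk of radius $\gtrsim\ell$.

By Cauchy's estimate, the first $d$ columns of $DF_\theta(u,0)$ are within $O(\mu^{1/2})$ of those of the identity. By (18), its last diagonal entry is then $1+O(\mu^{1/2})$. Consequently there are $r\gtrsim\ell$ and $1\le\Gamma\lesssim1$, independent of $\theta$, $\mu$ and $N$, such that $(u',w')=F_\theta(u,w)$ obeys

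$$
|u'-u|\le\Gamma\big(|w|+\mu^{1/2}r\big),\qquad|w'-w|\le\Gamma\big(|w|^2/r+\mu^{1/2}r\big) \tag{19}
$$

whenever $|u|,|w|\le r$.

Put $r'=r/(32\Gamma N)$. By hypothesis we may assume $\mu^{1/2}\le(128\Gamma^2N^2)^{-1}$, that is, $2N\Gamma\mu^{1/2}r\le r'/2$. Start with $|u|\le r/2$ and $|w|\le r'$, and apply $F_\theta,F_{\theta_n},F_{\theta_{2n}},\dots$ in turn. As long as $|u|\le r$ and $|w|\le2r'$, the total changes over at most $2N$ steps are bounded by

$$
\tfrac18r+\tfrac12r'\ \text{ in }u,\qquad\tfrac14r'+\tfrac12r'\ \text{ in }w.
$$

By induction, these two bounds on $|u|$ and $|w|$ hold for all $2N$ steps.

Now define $P'(u,w)=\hat P_\theta(u,w/N)$ on $\mathbb B(r/(32\Gamma))$. Its Jacobian is $1/(Nn)$. By (18), $f^j\circ P'-k(\theta_j)=O(\ell)$ for $j\le2Nn$. The Schwarz lemma gives the inequality in (15) with a bound $B\lesssim1$ independent of $N$. Shrink the ball, if necessary, so that $B$ times its radius is at most $1/L$, and apply Lemma 5. ∎

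### 4.3 Holomorphic Approximation

In (16) the chart is holomorphic, but $\xi_\theta$ is still only $C^1$. Once the orbit is long enough to sample the whole torus, the angle $t$ can be recovered from a time average.

**Lemma 8.** *Suppose there is a standard $(n,\ell)$-chart at $\theta$ with $n^{-\nu}\ll\ell$. Then there is a holomorphic function $h_\theta$ on a ball in $\mathbb C^d$ of radius $\gtrsim\ell$ such that $|h_\theta-k(\theta)|\le1$ and, for real $t$ in this ball,*

$$
k(\theta+t)=h_\theta(t)+O(n^{-\nu}).
$$

*Proof.* Put $\eta=n^{-\nu}$ and $Z_j=f^j\circ\tilde P_\theta-k(\theta_j)$. By (16),

$$
Z_j(\xi_\theta(t))=k(\theta_j+t)-k(\theta_j).
$$

As a function of $\theta_j$, the right side is periodic and $2L$-Lipschitz, and has average $(t,0)$.

Choose $m\in[n,2n]$ with $m\omega$ within $C\eta$ of $\mathbb Z^d$. Then $(Z_m-Z_0)(\xi_\theta(t))=O(\eta)$. On the other hand,

$$
\partial_w(Z_m-Z_0)(0)=(A^m_\theta v-v)/n
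$$

has length $\gtrsim1$, by (7) and because $n\gg1$. Let $H_z$ be a component of $Z_m-Z_0$ with $|\partial_wH_z(0)|\gtrsim1$, and let $H_x=\frac1n\sum_{j<n}(Z_j)_x$. The map $H=(H_x,H_z)$ is holomorphic, is $O(\ell)$, and vanishes at $0$. By (5),

$$
H(\xi_\theta(t))=(t,0)+O(\eta). \tag{20}
$$

To invert $H$, put $\sigma=(\eta\ell)^{1/2}$. Let $X=O(1)$ be the matrix with columns $\xi_\theta(\sigma e_1)/\sigma,\dots,\xi_\theta(\sigma e_d)/\sigma$ and $e_{d+1}$. Taylor's formula and (20) give

$$
DH(0)X=\begin{pmatrix}I&\partial_wH_x(0)\\0&\partial_wH_z(0)\end{pmatrix}+O\big((\eta/\ell)^{1/2}\big).
$$

Hence $\|DH(0)^{-1}\|\lesssim1$. By the inverse function theorem and (20), $\xi_\theta(t)=H^{-1}(t,0)+O(\eta)$ for $|t|\ll\ell$. Take $h_\theta(t)=\tilde P_\theta(H^{-1}(t,0))$. ∎

## 5 The quasi-Newton Iteration

### 5.1 A Single Step

The step below is the automatic reducibility scheme of Blass and de la Llave, as described in [FM16]; see [LGJV05] for the symplectic version. We derive the estimates that we need.

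Let $\|\cdot\|_\rho$ be the supremum norm on $|\operatorname{Im}\theta|<\rho$. A holomorphic map $K$ on this strip is *admissible* if it is real for real $\theta$, the function $K-(\theta,0)$ is periodic, and

$$
|K(\theta)-k(\operatorname{Re}\theta)|\le1/L,\qquad\|DK\|\le4L,\qquad|\det DK^TDK|\ge(4L)^{-2d}.
$$

It is *safely admissible* if these inequalities survive every change of $C^1$ norm $\ll1$.

In this subsection $M$ is the frame of $K$. We let $s$ be the upper right block of $M_+^{-1}Df(K)M$, and $S$ the triangular matrix built from $s$ as in (4). Put

$$
e=f\circ K-K_+,\qquad h=M_+^{-1}e.
$$

For real constants $(c_x,p)$ define

$$
\begin{aligned}
w_z&=p+\mathcal Rh_z,&b_z&=\langle h_z\rangle,\\
w_x&=c_x+\mathcal R(h_x+sw_z),\qquad&b_x&=\langle h_x+sw_z\rangle.
\end{aligned}\tag{21}
$$

Thus $w_+-Sw=h-b$. For $0<\sigma\le\min(\rho/2,1/L)$, we write $O_\sigma(X)$ for a quantity bounded by $\sigma^{-C}X$.

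**Lemma 9.** *Let $K$ be admissible, with $\|e\|_\rho\le E\le\sigma^C$ for a large enough $C$, and let $(c_x,p)=O_\sigma(E)$. Then on the strip of width $\rho-\sigma$ the correction $Mw$ is $O_\sigma(E)$ in $C^1$, and $K'=K+Mw$ has error*

$$
e'=M_+b+O_\sigma(E^2),\qquad b_x=O_\sigma(E),\qquad b_z=O_\sigma(E^2).
$$

*Proof.* Summing Fourier series gives $\|\mathcal Rh\|_{\rho-\sigma}\le C\sigma^{-d-\tau}\|h\|_\rho$. This and Cauchy's estimate, each used with a fraction of $\sigma$, bound $w$ and $b$.

The identity $Df(K)DK=DK_++De$ determines the first $d$ columns of $M_+^{-1}Df(K)M$. As this matrix has determinant one,

$$
M_+^{-1}Df(K)M=S+O_\sigma(E). \tag{22}
$$

Therefore $e'=M_+(h+Sw-w_+)+O_\sigma(E^2)$, which is the stated formula.

To estimate $b_z$, let $\mathcal V(K)=\int_{\mathbb T^d}K^*\Theta$, where $\Theta=z\,dx_1\wedge\dots\wedge dx_d$. The form $f^*\Theta-\Theta$ is closed, and its integral over $k$ vanishes by (2). Since $K$ is linearly homotopic to $k$ in the domain of $f$, we have $\mathcal V(f\circ K)=\mathcal V(K)=\mathcal V(K_+)$. By Stokes' theorem,

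$$
0=\mathcal V(K_++e)-\mathcal V(K_+)=\int_0^1\big\langle\det(DK_++\lambda De,\,e)\big\rangle\,d\lambda=\langle h_z\rangle+O_\sigma(E^2).\qquad∎
$$

### 5.2 Solvability without Parameters

Ordinarily $b_x$ is removed by changing parameters. That is not possible for Theorem 1, where the map is fixed. Instead we show that a large $b_x$ would make a true orbit drift away from its known position. The use of a known rotation vector to control such an average is familiar for torus diffeomorphisms, see for example [Kar18].

**Lemma 10.** *There is an integer $a_1=a_1(d,c,\tau)\ge1$ with the following property. Suppose $K$ is safely admissible on a strip of width $\rho\le1/L$, with $K(0)=k(0)$ and $\|e\|_\rho\le\rho^{a_1}$. Then $k$ extends holomorphically to the strip of width $\rho/2$, where $\|Dk\|\le4L$.*

*Proof.* Apply Lemma 9 with the constants in (21) chosen so that $w(0)=0$. Then $K'(0)=k(0)$. We claim that

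$$
b_x=O_\sigma(E^{1+\nu/4}), \tag{23}
$$

provided $E\le\sigma^C$ for a large enough $C$.

Let $M'=(DK'\;\;v')$ be the frame of $K'$ and $s'$ its shear, so that $M'=M+O_\sigma(E)$. For real $(\vartheta,y)$ put

$$
\Psi(\vartheta,y)=K'(\vartheta)+y\,v'(\vartheta).
$$

This is a diffeomorphism, with bi-Lipschitz constant $O(1)$, on the ball of radius $\sigma^C$ about any point $(\vartheta,0)$. For $|y|\le E$, Lemma 9 and (22) for $K'$ give

$$
\begin{aligned}
f(\Psi(\vartheta,y))&=K'_++M'_+\begin{pmatrix}b_x+s'y\\y\end{pmatrix}+O_\sigma(E^2)\\
&=\Psi(\vartheta+\omega+b_x+s'y,\;y)+O_\sigma(E^2).
\end{aligned}
$$

Let $n=\lfloor E^{\nu/4-1}\rfloor$. Starting from $k(0)=\Psi(0,0)$, we obtain inductively, for $j\le n$,

$$
k(j\omega)=\Psi(\vartheta_j,y_j),\qquad y_j=O_\sigma(jE^2),\qquad\vartheta_j=j\omega+jb_x+O_\sigma(j^2E^2). \tag{24}
$$

The condition $|y_j|\le E$ persists because $nE\le E^{\nu/4}$.

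First use (24) for $j\le E^{-1/2}$. It shows that $k-K'=O_\sigma(E^{1/2})$ on a $CE^{\nu/2}$-dense subset of $\mathbb T^d$. Since $k-K'$ is Lipschitz with constant $O(1)$, it is $O_\sigma(E^{\nu/2})$ everywhere.

Now take $j=n$. The points $(\vartheta_n,y_n)$ and $(n\omega,0)$ are $O_\sigma(E^{\nu/4})$ apart, so they lie in a ball on which $\Psi$ is bi-Lipschitz. Their images are $k(n\omega)$ and $K'(n\omega)$. Hence $\vartheta_n-n\omega=O_\sigma(E^{\nu/2})$, and (24) gives $nb_x=O_\sigma(E^{\nu/2})$. This proves (23).

The new error is therefore at most $\sigma^{-C}E^{1+\nu/4}$. Iterate with

$$
\sigma_i=2^{-i-2}\rho,\qquad E_i=\rho^{a_1(1+\nu/8)^i}. \tag{25}
$$

Since $\sigma_i\ge\rho^{i+3}$, a large $a_1$ ensures $\sigma_i^{-C}E_i^{\nu/8}\le1$ for every $i$. The error after $i$ steps is then at most $E_i$. For large $a_1$, the $C^1$ norms of the corrections also sum to at most $\rho^{a_1/2}\ll1$, so all iterates are admissible.

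The iterates converge on the strip of width $\rho/2$ to a solution $K_\infty$ of (2) with $K_\infty(0)=k(0)$. This solution agrees with $k$ on a dense orbit, hence on all of $\mathbb R^d$. ∎

### 5.3 Analyticity of the Conjugacy

**Proposition 11.** *There is an $a=a(d,c,\tau)$ with the following property. If $\ell_*\le L^{-a}$ and $k$ is $L^{-a}$-flat at every scale in $[\ell_*^2,\ell_*]$, then $k$ extends holomorphically to the strip of width $\ell_*^{16}$, where $\|Dk\|\le4L$.*

*Proof.* Put $R=32a_1+5d+3$ and $N=\lceil\kappa^{-R/\nu}\rceil$. We choose $a$ after $R$, so large that Lemma 7 applies with $\mu=L^{-a}$, and that each factor $L^C$ below is at most $1/\ell_*$.

Let $i$ be the least integer with $\kappa^i\le\ell_*$. Starting from the $(1,\ell_*)$-charts, apply Lemma 7 at the scales $\kappa^j\ell_*$ for $0\le j<i$. These all lie in $[\ell_*^2,\ell_*]$. We obtain standard $(n,\ell)$-charts with

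$$
\ell=\kappa^i\ell_*\ge\ell_*^3,\qquad n^{-\nu}=N^{-i\nu}\le\ell_*^R.
$$

By Lemma 8, $k$ is locally within $O(\ell_*^R)$ of functions that are holomorphic on balls of radius $\ell_*^4$.

Let $\tilde k=k-(\theta,0)-k(0)$, which is periodic and $O(1)$. Gluing the local approximations with a partition of unity at scale $\ell_*^4$ gives a smooth periodic function $k^\sharp$ with

$$
\tilde k=k^\sharp+O(\ell_*^R),\qquad|D^Rk^\sharp|\lesssim\ell_*^{-4R}.
$$

Let $\Pi$ be the Fourier truncation to $\|m\|_\infty\le J=\ell_*^{-5}$. Its norm on $C^0$ is at most $CJ^d$, so

$$
|\tilde k-\Pi\tilde k|\lesssim J^d\ell_*^R+\ell_*^{-4R}J^{d-R}\lesssim\ell_*^{R-5d}.
$$

Define $K=(\theta,0)+\Pi\tilde k+\text{const}$, with the constant chosen so that $K(0)=k(0)$. Then

$$
|K-k|\le\ell_*^{32a_1+2}\qquad\text{on }\mathbb R^d. \tag{26}
$$

The trigonometric polynomial $\Pi\tilde k$ is $O(1)$ on $\mathbb R^d$, and hence on the strip of width $2/J$. Thus $D^2K=O(J^2)$ on the strip of width $1/J$. For real $\theta$ and $|t|=J^{-3}$, (26) gives

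$$
DK(\theta)t=k(\theta+t)-k(\theta)+O(|t|/J).
$$

By (9), the singular values of $DK(\theta)$ are within $O(1/J)$ of $[1/(2L),L]$. On the strip of width $J^{-3}$, $DK$ is within $O(1/J)$ of its value at $\operatorname{Re}\theta$. So $K$ is safely admissible there.

The error of $K$ is $O(1)$ on that strip and $O(\ell_*^{32a_1+2})$ on $\mathbb R^d$. For $\rho=J^{-3}/2$, the three-lines theorem gives $\|e\|_\rho\le\ell_*^{16a_1}\le\rho^{a_1}$. Lemma 10 now applies, and $\rho/2\ge\ell_*^{16}$. ∎

Theorem 1 follows from Propositions 4 and 11. ∎

## 6 The Approach to Criticality

We now return to an exact family $f_{\delta,\varepsilon}$.

**Lemma 12.** *Suppose $k$ satisfies (A1), (A2) and (A4), and is holomorphic with $\|Dk\|\le4L$ on a strip of width $\rho\ll1$. Then $(k,\delta)$ belongs to a continuous curve of analytic solutions, defined for $|\varepsilon'-\varepsilon|\le\rho^C$.*

*Proof.* By Cauchy's estimate, $k$ is safely admissible on the strip of width $\rho^2$. Its error for $f_{\delta,\varepsilon'}$ is $O(|\varepsilon'-\varepsilon|)$. Lemma 9 does not use (A3). It applies to each nearby map in the family, because exactness gives $\mathcal V(f\circ K)=\mathcal V(K)$ directly.

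Before each step, change $\delta$ by $\zeta=O_\sigma(E)$. This replaces $h$ by $h+G\zeta+O_\sigma(E^2)$ and changes $s$ by $O_\sigma(E)$. By (21),

$$
b_x=\langle h_x+s\,\mathcal Rh_z\rangle+\mathcal N_K\begin{pmatrix}p\\\zeta\end{pmatrix}+O_\sigma(E^2),
$$

where $\mathcal N_K$ is the matrix $\mathcal N$ computed from the current iterate. It differs from $\mathcal N$ by at most $\rho^{-C}$ times the accumulated change in $(K,\delta,\varepsilon)$. As long as that change is at most a high power of $\rho$, we have $\|\mathcal N_K^{-1}\|\le2L$.

Choose $(p,\zeta)=O_\sigma(E)$ to cancel the first two terms, and take $c_x=0$. The new error is $O_\sigma(E^2)$. The iteration therefore converges with the sequences (25), after replacing $\rho$ by $\rho^2$ and increasing $a_1$. Increasing $a_1$ also keeps the accumulated change as small as required. Each iterate is continuous in $\varepsilon'$ and equals $(k,\delta)$ at $\varepsilon'=\varepsilon$, and the convergence is uniform. ∎

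*Proof of Theorem 2.* In case (a), Theorem 1 and Lemma 12 give a curve of solutions that can be attached to the branch at $\varepsilon$. Hence $\varepsilon_{cr}-\varepsilon\ge\exp(-\exp L^C)$.

In case (b), $|\langle s\rangle|\ge1/L$ because $\langle s\rangle$ is a column of $\mathcal N$. The function $s$ is $\alpha$-Hölder with constant $O(1)$. Mollifying it at scale $n^{-\nu}$ and using (5) gives

$$
\frac1n\sum_{j<n}s(\theta_j)=\langle s\rangle+O(n^{-\alpha\nu}).
$$

By (4), $\|A^n_\theta\|\gtrsim n$ once $n\ge L^{C/\alpha}$, while $\|A^n_\theta\|\ge1$ for all $n$. So (A1)–(A4) all hold with a constant $L_1=L^{C/\alpha}$ in place of $L$.

The Hölder bound makes $k$ $2L\ell^\alpha$-flat at every scale $\ell$. Thus Proposition 11 applies with $\ell_*=L_1^{-(a+2)/\alpha}$, and Lemma 12 gives $\varepsilon_{cr}-\varepsilon\ge\ell_*^C\ge L^{-C/\alpha^2}$. ∎

## 7 Examples

Condition (A3) involves all times, but it follows from a finite condition on the shear that the quasi-Newton algorithm already computes. Suppose that, for some unit vector $\hat e$ and some $n_0\le L$,

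$$
\hat e\cdot\sum_{j<n_0}s(\theta_j)\ge1/L\qquad\text{for all }\theta. \tag{27}
$$

Cutting an orbit into blocks of length $n_0$ and using (4) shows that (A3) holds with $L^C$ in place of $L$. By unique ergodicity, (27) holds for some $L$ whenever $\langle s\rangle\ne0$.

The first example of [FM16] is the standard volume-preserving map

$$
x'=x+\big(z'+\gamma,\;2z'^2-\delta\big),\qquad z'=z-\varepsilon g(x),
$$

where $g$ is a trigonometric polynomial with zero average. Averaging (2) gives $\langle k_z\rangle=\omega_1-\gamma$ and $\delta=2\langle k_z^2\rangle-\omega_2$. For bounded $\varepsilon$, (A1) therefore holds with $L$ a fixed multiple of $\|\mathcal S\|_\infty$. By Theorem 2, as a branch approaches a finite $\varepsilon_{cr}$, the largest of the following must diverge: $\|\mathcal S\|_\infty$, $1/\min|\mathbf n|$, $\|\mathcal N^{-1}\|$, and the constant in (A3).

The condition on $\mathcal N$ cannot be omitted. For the family

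$$
x_1'=x_1+\omega_1+z-\varepsilon(1+z^2),\qquad x_2'=x_2+\omega_2+z+\delta,\qquad z'=z,
$$

a torus with rotation vector $\omega$ is horizontal, with $z=\varepsilon(1+z^2)$ and $\delta=-z$. Thus $\varepsilon_{cr}=\frac12$. Along the branch, $\mathcal S\equiv1$ and (A1)–(A3) hold uniformly, but $\det\mathcal N=1-2\varepsilon z\to0$. The torus disappears in a fold that the singular values cannot detect.

## 8 Conclusions

We have shown that, in the presence of shear, the singular values of $Dk$ control the analyticity strip of a Diophantine torus, and hence the decay of its Fourier coefficients. A uniformly nondegenerate torus therefore cannot break up while $\mathcal S$ stays bounded. The number of derivatives in the criterion does not depend on the dimension or on the Diophantine exponent.

Some questions remain. We obtained a power law for every Hölder norm of $Dk$, but only a doubly logarithmic rate for $\mathcal S$ itself, so the empirical law (3) is not proved here. The loss occurs entirely in the choice of scale in Proposition 4; all other estimates are polynomial. We also do not know whether the lower bound on the singular values, or the shear condition (A3), can be removed from Theorem 1.

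## References

[Arn08] M.-C. Arnaud. Fibrés de Green et régularité des graphes $C^0$-lagrangiens invariants par un flot de Tonelli. *Ann. Henri Poincaré* 9, 2008.

[CL10] R. Calleja and R. de la Llave. A numerically accessible criterion for the breakdown of quasi-periodic solutions and its rigorous justification. *Nonlinearity* 23, 2010.

[CS90] C.-Q. Cheng and Y.-S. Sun. Existence of invariant tori in three-dimensional measure-preserving mappings. *Celestial Mech. Dynam. Astronom.* 47, 1990.

[FM13] A. M. Fox and J. D. Meiss. Greene's residue criterion for the breakup of invariant tori of volume-preserving maps. *Physica D* 243, 2013.

[FM16] A. M. Fox and J. D. Meiss. Efficient computation of invariant tori in volume-preserving maps. arXiv:1309.7226. Published as: Computing the conjugacy of invariant tori for volume-preserving maps. *SIAM J. Appl. Dyn. Syst.* 15:557–579, 2016.

[GH55] W. H. Gottschalk and G. A. Hedlund. *Topological Dynamics.* American Mathematical Society, 1955.

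[GL08] A. González-Enríquez and R. de la Llave. Analytic smoothing of geometric maps with applications to KAM theory. *J. Differential Equations* 245, 2008.

[Her79] M. R. Herman. Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations. *Publ. Math. IHÉS* 49, 1979.

[Kar18] N. Karaliolios. Local rigidity of Diophantine translations in higher-dimensional tori. *Regul. Chaotic Dyn.* 23, 2018.

[LGJV05] R. de la Llave, A. González, À. Jorba, and J. Villanueva. KAM theory without action-angle variables. *Nonlinearity* 18, 2005.

[Mac93] R. S. MacKay. *Renormalisation in Area-Preserving Maps.* World Scientific, 1993.

[MS21] J. D. Meiss and E. Sander. Birkhoff averages and the breakdown of invariant tori in volume-preserving maps. arXiv:2106.15024, 2021.

[SZ89] D. Salamon and E. Zehnder. KAM theory in configuration space. *Comment. Math. Helv.* 64, 1989.

[Väi03] J. Väisälä. A proof of the Mazur–Ulam theorem. *Amer. Math. Monthly* 110, 2003.

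[Xia92] Z. Xia. Existence of invariant tori in volume-preserving diffeomorphisms. *Ergodic Theory Dynam. Systems* 12, 1992.

[Yoc84] J.-C. Yoccoz. Conjugaison différentiable des difféomorphismes du cercle dont le nombre de rotation vérifie une condition diophantienne. *Ann. Sci. École Norm. Sup.* 17, 1984.
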